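\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\bnu}{\bar\nu}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\Search}{\mathsf{Search}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{A short proof of sharpness of the percolation transition\\
in the contact process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A percolation transition is called sharp if cluster sizes have exponential
tails at every parameter value below the threshold. Van den Berg proved that
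the upper invariant measure of the two-dimensional contact process has this
property. His argument combines box-crossing estimates, Talagrand's influence
inequality and a delicate coupling.

We give a short proof which needs none of these and works in every dimension.
To decide whether a vertex is occupied, we search its infection paths depth
first. At each time level such a search visits a bounded number of vertices on
average, and conditioning on an increasing event does not spoil the bound.
Together with the OSSS inequality this gives a differential inequality for the
cluster size distribution, from which exponential decay follows directly.

\medskip\noindent
\emph{AMS subject classifications.} Primary 60K35; secondary 82B43.\\
\emph{Key words and phrases.} Percolation, contact process, sharp transition,
OSSS inequality, depth-first search.
\end{abstract}

\section{Introduction and statement of the main result}\label{sec1}

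In the contact process on $\Z^d$, $d\ge2$, every vertex is either occupied
(state $1$) or vacant (state $0$). Occupied vertices are vacated at rate $1$,
and a vacant vertex with $k$ occupied nearest neighbors is filled at rate
$k\la$. If all vertices are occupied initially, the law of the process
decreases in time to a limit $\bnu_\la$, the upper invariant measure, which is
stochastically increasing in $\la$. We write $\calC$ for the connected
component of the origin in the set of occupied vertices (so $\calC=\emptyset$
if the origin is vacant), and $|V|$ for the number of elements of a set $V$.

Liggett and Steif \cite{LS} showed that $\bnu_\la(|\calC|=\infty)>0$ for large
$\la$. Prompted by reports of power laws in related models of vegetation
patches \cite{Kefi}, van den Berg \cite{vdB} studied the distribution of
$|\calC|$ below the percolation threshold and proved, for $d=2$, that it decays
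exponentially. We first describe his proof and the later methods on which ours
is built.

For independent percolation, exponential decay is due to Kesten \cite{Kesten}
in the plane, and to Menshikov \cite{Men} and Aizenman and Barsky \cite{AB} in
general. The proof in \cite{vdB} follows the planar strategy of Bollob\'as and
Riordan \cite{BR}. Mixing estimates, a finite-size criterion and an RSW theorem
reduce the problem to a sharp threshold for crossings of rectangles. That
threshold is obtained from Talagrand's inequality \cite{Tal}, after
discretizing time and symmetrizing on a cylinder. A special ``stability
coupling'' is needed to show that the discretization does not destroy the
crossings. The method was extended to some three-state processes in \cite{BBH}.

Duminil-Copin, Raoufi and Tassion \cite{DRT1,DRT2} later found a route to
sharpness that does not use planarity. It rests on the inequality of O'Donnell,
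Saks, Schramm and Servedio (OSSS) \cite{OSSS}, and it asks for an algorithm
which decides a connection event while reading each input with small
probability. Hutchcroft \cite{Hut} combined a two-function form of this
inequality with a random ``ghost'' set, and thereby obtained a differential
inequality for the cluster size itself. A version of OSSS for Poisson processes
is given in \cite{LPY}.

The use of OSSS for the present problem was proposed by Beekenkamp, whose
preprint \cite{Bee} announces sharpness in all dimensions. We have not been
able to consult its full text and know of no published version; the later
account in \cite{RV} records only the planar result. We use nothing from
\cite{Bee}, and claim no priority for the statement when $d\ge3$.

The obstacle to the OSSS method is that a vertex is occupied under $\bnu_\la$
only if it has an \emph{infinite} infection path. One can stop the paths at a
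large time, but that time has to grow with the size of the clusters under
study. An algorithm that inspects all the paths then loses an unbounded factor,
which the mere absence of percolation is too weak to absorb. Our observation is
that a depth-first search for \emph{one} path loses only a constant factor,
however late the paths are stopped. This is Lemma~\ref{lem:search}, the only
ingredient that we believe to be new. It leads to a short proof of the
following theorem, whose case $d=2$ is Theorem~1.1 of \cite{vdB}.

\begin{theorem}\label{thm:main}
Let $d\ge2$ and suppose that $\bnu_\la(|\calC|=\infty)=0$. Then for each
$\la'<\la$ there are $C_1,C_2>0$ such that
\[
\bnu_{\la'}(|\calC|\ge n)\le C_1\exp(-C_2n),\qquad n\ge1 .
\]
\end{theorem}

Section~\ref{sec2} collects the tools. Apart from the graphical representation,
we quote one estimate on extinction of the contact process (from the textbook
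theorem that is also quoted in \cite{vdB}) and three standard facts about
Poisson processes. None of them concerns percolation. Everything else,
including the OSSS inequality, is proved here. Section~\ref{sec3} contains the
proof of Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec2}

\subsection{Contact process ingredients}\label{sec2.1}

As in \cite{vdB}, we replace $\la$ by the parameter $q\in(0,1)$ determined by
$\la=q/(2d(1-q))$. Put independent rate-one Poisson processes on the time axes
$\{x\}\times(0,\infty)$, $x\in\Z^d$. Independently, mark each point $(x,t)$
with a $*$ (probability $1-q$) or with an arrow from $(x,t)$ to $(y,t)$
(probability $q/(2d)$ for each neighbor $y$ of $x$). Call the resulting diagram
$\om$. We write $P$ and $E$, or $P_q$ and $E_q$, for probability and
expectation.

A \emph{path} runs forward in time along the axes, avoids all $*$'s, and makes
finitely many jumps along arrows. The paths starting from $B\times\{0\}$
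describe, up to a linear time change, the contact process with initial set $B$.
Almost surely, the paths from any one point visit only finitely many vertices
in any bounded time interval. Let
\[
\sigma_x:=\ind\{\text{for every $t>0$ there is a path from $(x,0)$ to }
\Z^d\times\{t\}\}.
\]
By self-duality, $\sigma=(\sigma_x)_{x\in\Z^d}$ has law $\bnu_\la$; see
\cite[Part I, Section 1]{Lig}. From now on $\calC$ is the cluster of the origin
in $\sigma$.

A function of $\om$ is \emph{increasing} if it cannot decrease when an arrow is
added or a $*$ is deleted. Since $q$ can be raised by turning $*$'s into
arrows, the expectation of such a function is nondecreasing in $q$.

Let $q_c$ be the critical value for survival, so that $\sigma\equiv0$ a.s.\ if
$q<q_c$. The following classical estimate, based on the work of Bezuidenhout
and Grimmett \cite{BG}, is contained in \cite[Part I, Theorem 2.30]{Lig}.

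\begin{theorem}\label{thm:ext}
For every $a\in(q_c,1)$ there is $\gamma>0$ such that, for all finite
$B\subset\Z^d$,
\[
P_a(\sigma_x=0\text{ for all }x\in B)\le e^{-\gamma|B|}.
\]
\end{theorem}

By monotonicity, the same $\gamma$ works for every $q\ge a$.

\subsection{Influence results}\label{sec2.2}

Let $\om=(\om_i)$ be a countable family of independent random elements. An
\emph{algorithm} reads distinct coordinates $i_1,\dots,i_\tau$ one after
another. Whether it stops, and otherwise which coordinate it reads next, is a
measurable function of what it has read so far. We require $\tau<\infty$ a.s.
For a $\{0,1\}$-valued function $f$ of $\om$, the \emph{influence} $I_i(f)$ is
the probability that $f$ changes when $\om_i$ is resampled independently. The
next lemma is the two-function OSSS inequality \cite{OSSS,Hut}, with its usual
proof.

\begin{lem}\label{lem:osss}
Let $f$ and $g$ be $\{0,1\}$-valued functions of $\om$, and suppose that $g$ is
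determined by what a given algorithm reads. Then
\[
\Cov(f,g)\le\sum_iP(i\text{ is read})\,I_i(f).
\]
\end{lem}

\begin{proof}
Run the algorithm on $\om$, and let $\om'$ be an independent copy of $\om$. For
$0\le k\le\tau$, let $\om^k$ be $\om$ with the coordinates $i_1,\dots,i_k$
replaced by those of $\om'$. Condition on the record of the first $k$ steps.
The unread coordinates of $\om$ and all coordinates of $\om'$ keep their joint
law, so $\om^k$ has the original law of $\om$. The record tells us whether
$\tau=k$. If not, it determines $i_{k+1}$, and $\om^{k+1}$ arises from $\om^k$
by resampling that coordinate. In particular, $\om^\tau$ is a copy of $\om$
that is independent of $g(\om)$, and
\begin{align*}
\Cov(f,g)&=E\bigl[g(\om)\bigl(f(\om^0)-f(\om^\tau)\bigr)\bigr]
\le\sum_{k\ge0}P\bigl(\tau>k,\ f(\om^k)\ne f(\om^{k+1})\bigr)\\
&=\sum_{k\ge0}\sum_iP(\tau>k,\ i_{k+1}=i)\,I_i(f)
=\sum_iP(i\text{ is read})\,I_i(f).\qedhere
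\end{align*}
\end{proof}

We return to the diagram $\om$. It is a Poisson process on the space of marked
space--time points, with an intensity measure that we call $\mu$. For a bounded
measurable function $F$, let $\nabla_zF$ be the change in $F$ caused by adding
the marked point $z$. We use the following facts, which can be found in
Chapters 18, 19 and 20 of \cite{LP}, respectively. They apply equally to the
restriction of $\om$ to a measurable region.
\begin{itemize}
\item[(a)] \emph{Poincar\'e inequality.}
$\Var F\le\int E[(\nabla_zF)^2]\,\mu(dz)$.
\item[(b)] \emph{Russo's formula.} Let $\rho$ be a finite signed measure such
that $\mu+r\rho$ is a measure for all small $|r|$. The expectation of $F$ under
intensity $\mu+r\rho$ has derivative $\int E[\nabla_zF]\,\rho(dz)$ at $r=0$.
\item[(c)] \emph{Harris' inequality.} If $F$ is increasing and $\tilde F$ is
bounded and decreasing, then $E[F\tilde F]\le E[F]\,E[\tilde F]$.
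\end{itemize}

Given an integer $n\ge1$, define the \emph{block} $(x,j)$, for $x\in\Z^d$ and
$j=0,1,\dots$, to be the part of $\om$ on $\{x\}\times(j/n,(j+1)/n]$. An arrow
belongs to the block from which it starts. The blocks are independent and will
be the coordinates in Lemma~\ref{lem:osss}. (Small blocks are used in the same
way in \cite{DRT2}.) A block includes the exact times of its marks, so no
information is lost.

\begin{lem}\label{lem:russo}
Let $f$ be increasing and $\{0,1\}$-valued. At every $q$ where $E_qf$ is
differentiable, the influences of the blocks satisfy
\[
\sum_iI_i(f)\le2\,\frac{d}{dq}E_qf .
\]
\end{lem}

\begin{proof}
Let $J$ be a finite set of blocks. We also write $J$ for the corresponding set
of marked space--time points. The influence $I_i(f)$ is twice the expected
conditional variance of $f$ given all blocks other than $i$. So (a), applied in
each block, gives
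\[
\sum_{i\in J}I_i(f)\le2\int_JE|\nabla_zf|\,\mu(dz).
\]
Now raise the parameter from $q$ to $q+r$ on $J$ only. The intensity becomes
$\mu+r\rho$, where on $J$ we have $\rho=\mu/q$ for arrows and
$\rho=-\mu/(1-q)$ for $*$'s. Since $\nabla_zf\ge0$ for arrows and
$\nabla_zf\le0$ for $*$'s, (b) shows that the derivative of $Ef$ at $r=0$ is at
least $\int_JE|\nabla_zf|\,\mu(dz)$. Raising the parameter everywhere increases
$Ef$ at least as much. Finally, let $J$ increase to the set of all blocks.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec3}

Fix $a\in(q_c,1)$, take $\gamma$ from Theorem~\ref{thm:ext}, and put
\[
K:=\sum_{k\ge0}e^{-\gamma k}<\infty .
\]
Throughout this section $q\in[a,1)$. Let $n$ and $N$ be positive integers. We
refer to time $j/n$ as \emph{level} $j$. Let $\sigma^N_x$ be the indicator that
there is a path from $(x,0)$ to level $N$. Then $\sigma^N\downarrow\sigma$ as
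$N\to\infty$.

We compute $\sigma^N_x$ by a recursive procedure $\Search(y,j)$, defined for
$y\in\Z^d$ and $0\le j\le N$. If $j=N$, it succeeds at once. If $j<N$, it does
the following.
\begin{itemize}
\item[(i)] It follows all paths from $(y,j/n)$ up to level $j+1$. To do so it
reads the block $(y,j)$, and it reads the block $(w,j)$ whenever one of these
paths jumps to a new vertex $w$.
\item[(ii)] It takes the vertices $y'$ at which these paths arrive at level
$j+1$, in lexicographic order, and calls $\Search(y',j+1)$ for each in turn. As
soon as one of these calls succeeds, it stops and succeeds. If none does, it
fails.
\end{itemize}
The procedure a.s.\ terminates. By backward induction on $j$, it succeeds if
and only if there is a path from $(y,j/n)$ to level $N$. We allow the same call
to be made several times; a block that has already been read is then simply
looked up.

Let $T_j(x)$ be the set of vertices $y$ for which $\Search(y,j)$ is called
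during $\Search(x,0)$, with $T_0(x)=\{x\}$. This set is a function of $\om$. It
is translation covariant, because the lexicographic order is translation
invariant.

\begin{lem}[The search is thin]\label{lem:search}
For every $0\le j<N$ and every increasing event $Q$,
\[
E\bigl[\,|T_j(0)|\,\ind_Q\bigr]\le K\,P(Q).
\]
\end{lem}

\begin{proof}
Let $\mathcal F$ be the $\sigma$-field generated by $\om$ up to level $j$. Make
a dry run of $\Search(0,0)$ in which every call at level $j$ is declared to
fail immediately. Let $y_1,\dots,y_L$ be the distinct vertices called at level
$j$ in the dry run, in order of first appearance. This list is a.s.\ finite and
is $\mathcal F$-measurable.

The true run makes the same calls at level $j$ as the dry run, until one of
them succeeds. At that moment all pending calls succeed and the search ends.
Therefore
\begin{equation}\label{eq:T}
|T_j(0)|=\sum_{k=1}^L\ind\bigl\{\text{there is no path from }
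\{y_1,\dots,y_{k-1}\}\times\{j/n\}\text{ to level }N\bigr\}.
\end{equation}
Condition on $\mathcal F$, which fixes the list and leaves the law of the
diagram after level $j$ unchanged. By Theorem~\ref{thm:ext}, the $k$th term in
\eqref{eq:T} has conditional expectation at most $e^{-\gamma(k-1)}$. Moreover,
the sum is a bounded decreasing function of the diagram after level $j$, while
$\ind_Q$ is increasing. Harris' inequality gives
\[
E\bigl[\,|T_j(0)|\,\ind_Q\bigm|\mathcal F\bigr]
\le E\bigl[\,|T_j(0)|\bigm|\mathcal F\bigr]\,P(Q\mid\mathcal F)
\le K\,P(Q\mid\mathcal F).
\]
Taking expectations proves the lemma.
\end{proof}

The constant $K$ depends neither on $n$ nor on $N$. This allows us to carry
Hutchcroft's ghost argument \cite{Hut} over to $\bnu_\la$. Define
\[
\psi_n(q):=P_q(|\calC|\ge n),\qquad
S_n(q):=\sum_{k=0}^n\psi_k(q)=1+E_q\min(|\calC|,n).
\]
Both are nondecreasing in $q$, and hence differentiable almost everywhere.

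\begin{prop}\label{prop:diff}
Let $c=1/((4d+4)K)$. For every $n\ge1$ and almost every $q\in[a,1)$,
\begin{equation}\label{eq:diff}
\psi_n'\ge c\Bigl(\frac{n}{2S_n}-1\Bigr)\psi_n .
\end{equation}
\end{prop}

\begin{proof}
Fix $n$ and a point $q$ at which $\psi_n$ is differentiable. Let
$\Lambda=[-n,n]^d\cap\Z^d$, and let $\calC^N_x$ be the cluster of $x$ in
$\sigma^N$. The variable $\min(|\calC_0^N|,n)$ depends only on the restriction
of $\sigma^N$ to $\Lambda$, so it converges to $\min(|\calC|,n)$ as
$N\to\infty$. Hence we can fix $N$ with $E\min(|\calC^N_0|,n)\le S_n$.

Independently of $\om$, let $G$ be a random set that contains each vertex of
$\Z^d$ independently with probability $1/n$. For every $x$,
\begin{equation}\label{eq:ghost}
P(\calC^N_x\cap G\ne\emptyset)\le E\min(|\calC_x^N|/n,\,1)\le S_n/n .
\end{equation}
Let $f=\ind\{|\calC|\ge n\}$. Let $g$ be the indicator that the cluster of the
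origin in the restriction of $\sigma^N$ to $\Lambda$ meets $G$. If $f=1$, that
cluster has at least $n$ vertices, since $\sigma^N\ge\sigma$. It then meets $G$
with conditional probability at least $1-(1-1/n)^n\ge1/2$. With
\eqref{eq:ghost} this gives
\begin{equation}\label{eq:cov}
\Cov(f,g)\ge\Bigl(\frac12-\frac{S_n}{n}\Bigr)\psi_n .
\end{equation}

Given $G$, the following algorithm determines $g$. Run $\Search(x,0)$ for every
$x\in G\cap\Lambda$. Whenever the search from a vertex succeeds, also run it
from those neighbors of that vertex in $\Lambda$ from which it has not yet been
run. (Vertices awaiting their turn are taken in lexicographic order.) This
finds all clusters of the restriction of $\sigma^N$ to $\Lambda$ that meet $G$.

The algorithm runs $\Search(x,0)$ only on the event
\[
Q_x:=\{x\in G\}\cup
\{\calC^N_w\cap G\ne\emptyset\text{ for some neighbor $w$ of $x$}\}.
\]
For fixed $G$ this event is increasing in $\om$. By \eqref{eq:ghost} and
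$S_n\ge1$, its probability is at most $(2d+1)S_n/n$. For $y\in\Z^d$ and $j<N$,
translation invariance and Lemma~\ref{lem:search} (applied conditionally on
$G$) now yield
\begin{align*}
P\bigl(\Search(y,j)\text{ is called}\bigr)
&\le\sum_{x\in\Z^d}P\bigl(Q_x,\ y\in T_j(x)\bigr)
=\sum_{x\in\Z^d}P\bigl(Q_0,\ y-x\in T_j(0)\bigr)\\
&=E\bigl[\,|T_j(0)|\,\ind_{Q_0}\bigr]\le(2d+1)K\,S_n/n .
\end{align*}
If the block $(y,j)$ is read although $\Search(y,j)$ is never called, then some
arrow points to $y$ between levels $j$ and $j+1$. Such an arrow exists with
probability at most $q/n\le KS_n/n$. Blocks with $j\ge N$ are never read. So
every block is read with probability at most $(2d+2)KS_n/n$.

Apply Lemma~\ref{lem:osss} conditionally on $G$ and average over $G$. As $f$
does not depend on $G$, the conditional covariances average to $\Cov(f,g)$.
Using Lemma~\ref{lem:russo}, we get
\[
\Cov(f,g)\le(2d+2)K\,\frac{S_n}{n}\sum_iI_i(f)
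\le(4d+4)K\,\frac{S_n}{n}\,\psi_n' .
\]
Together with \eqref{eq:cov} this is \eqref{eq:diff}.
\end{proof}

It remains to integrate \eqref{eq:diff}. We adapt the argument of
\cite[Lemma 3.1]{DRT1}, using the fact that a nondecreasing function $F$
satisfies $\int_s^tF'\le F(t)-F(s)$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $a<b$ be the values of $q$ that correspond to $\la'<\la$. If $a<q_c$, then
$\calC$ is a.s.\ empty at $a$ and there is nothing to prove. Otherwise, by
monotonicity, we may increase $a$ slightly and assume that $q_c<a<b$.

By hypothesis $\psi_n(b)\to0$. Hence there is $m\ge1$ such that $S_n(b)\le n/4$
for all $n\ge m$. With $\kappa=c/4$, Proposition~\ref{prop:diff} gives
\begin{equation}\label{eq:diff2}
\psi_n'\ge\kappa\,\frac{n}{S_n}\,\psi_n
\qquad\text{a.e.\ on }[a,b],\quad n\ge m .
\end{equation}
Integrating $(\log\psi_n)'$, and using that $S_n$ is nondecreasing in $q$, we
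obtain
\begin{equation}\label{eq:int}
\psi_n(s)\le\exp\Bigl(-\kappa(t-s)\frac{n}{S_n(t)}\Bigr),
\qquad a\le s<t\le b,\quad n\ge m .
\end{equation}
(If $\psi_n(s)=0$, this is trivial.)

Next, $\psi_n/S_n\ge\psi_{n+1}/S_n\ge\log(S_{n+1}/S_n)$. So \eqref{eq:diff2}
also gives, for $M\ge m$,
\[
\sum_{n=m}^M\frac{\psi_n'}{n}\ge\kappa\log\frac{S_{M+1}}{S_m}
\ge\kappa\log\frac{S_M}{m+1}\qquad\text{a.e.\ on }[a,b].
\]
Fix $a<s<t<b$ and integrate over $[t,b]$. As $M\to\infty$,
\[
\kappa(b-t)\log\frac{S_M(t)}{m+1}\le\sum_{n=m}^M\frac{\psi_n(b)}{n}=o(\log M).
\]
Thus $S_n(t)\le\sqrt n$ for all large $n$. By \eqref{eq:int},
$\psi_n(s)\le\exp(-\kappa(t-s)\sqrt n)$ for all large $n$, and therefore
$S_\infty(s):=\sum_{k\ge0}\psi_k(s)$ is finite. Applying \eqref{eq:int} once
more, now to the pair $a<s$, we conclude that
\[
\psi_n(a)\le\exp\Bigl(-\frac{\kappa(s-a)}{S_\infty(s)}\,n\Bigr),
\qquad n\ge m .
\]
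The finitely many $n<m$ are covered by choosing $C_1$ large.
\end{proof}

\begin{rem}
In Proposition~\ref{prop:diff} only the auxiliary function $g$ is truncated;
$f$ is a function of $\sigma$ itself. Since Lemma~\ref{lem:search} is uniform
in $N$, we were free to take $N$ as large as we liked. This is why the proof
needs no rate of convergence to $\bnu_\la$ and no spatial mixing estimate.
\end{rem}

\end{document}
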